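\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}

\begin{document}

\begin{center}
\large{A SHORT PROOF OF MIN'S THEOREM ON\\
HYPERBOLIC GRAPHS OF SURFACE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Min proved that a graph of surfaces, reglued by high powers of suitably
independent pseudo-Anosov homeomorphisms, has hyperbolic fundamental
group. We give a short proof of this theorem. The hallways flare condition
is deduced from two elementary inequalities between hyperbolic distance
and transverse measure, so neither the parallel corresponds lemma nor any
singular Euclidean geometry is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Thurston, a closed surface bundle over the circle with
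pseudo-Anosov monodromy has hyperbolic fundamental group. Bestvina and
Feighn \cite{BF} recovered this from their Combination Theorem. Mosher
\cite{Mosher} replaced the circle by a rose, whose petals carry high powers
of independent pseudo-Anosov homeomorphisms. Min \cite{Min} then allowed
any finite graph, with the edge surfaces attached by finite coverings.
Her theorem is the subject of this paper.

A \emph{graph of surfaces} $S\Gamma$ is given by the following data. The
graph $\Gamma$ is finite and connected. Each vertex $w$ has a closed
hyperbolic surface or orbifold $F_w$. Let $I_w$ be the set of oriented
edges with origin $w$. Each $i\in I_w$ has a closed surface $S_i$, a finite
covering $p_i:S_i\to F_w$, and a homeomorphism $g_i:S_i\to S_{\bar i}$,
where $\bar i$ is the reverse edge and $g_{\bar i}=g_i^{-1}$. One attaches
the mapping cylinders of the $p_i$ to the vertex surfaces, and joins their
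free ends by the $g_i$. Fundamental groups are taken in the orbifold sense.

Choose pseudo-Anosov homeomorphisms $\phi_i$ of $S_i$ and positive integers
$m_i$, with $\phi_{\bar i}=g_i\phi_i^{-1}g_i^{-1}$ and $m_{\bar i}=m_i$.
Joining the ends by $g_i\phi_i^{m_i}$ instead of $g_i$ produces the
\emph{graph of surfaces with pseudo-Anosov regluing}
$S\Gamma_{\boldsymbol{\varphi^m}}$. Give $S_i$ the metric pulled back by
$p_i$, and let $Dp_i:PS_i\to PF_w$ be the induced map of projective tangent
bundles. Let $\Lambda_i^s$ be the stable geodesic lamination of $\phi_i$,
and let $T\Lambda_i^s\subset PS_i$ be the compact set of its tangent lines.

\begin{theorem}[Min]\label{main}
Suppose that, for every vertex $w$ of $\Gamma$, the maps
$Dp_i|T\Lambda_i^s$, $i\in I_w$, are injective and have pairwise disjoint
images. Then there is $M$ such that
$\pi_1(S\Gamma_{\boldsymbol{\varphi^m}})$ is hyperbolic whenever
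$m_i\geq M$ for all $i$.
\end{theorem}

As in \cite{Mosher,Min}, we apply the Combination Theorem after showing
that a long segment in a vertex space is stretched across every adjacent
edge but at most one. In those papers this stretching property is the hard
part, and it rests on the parallel corresponds lemma: a long geodesic that
fails to stretch is nearly tangent to the stable lamination along most of
its length. The proof of that lemma cuts a singular Euclidean geodesic into
levers, straightens them in the hyperbolic metric, and estimates the
proportion of length that is lost.

The idea here is to record only how much transverse measure a segment
crosses. Across an edge this quantity is multiplied by a power of the
stretch factor, whatever the position of the segment. On the other hand,
no complete geodesic can avoid crossing both the laminations of two
different edges, so by compactness their two measures together bound the
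length of the segment. The stretching property follows by adding two
inequalities. Apart from the Combination Theorem, we use only textbook
facts.

Comparing length with a pair of transverse measures is an old idea. It
underlies the metric of Cannon and Thurston \cite{CT} for the two
laminations of one pseudo-Anosov map. The closest model for
Lemma~\ref{sum} is a theorem of Kapovich and Lustig \cite{KL}, who show by
compactness that the length functions of two sufficiently transverse trees
for a free group have sum comparable to cyclic word length. What we add is
the observation that such a comparison, proved directly for segments,
yields all of Theorem~\ref{main}.

Mosher's case can also be approached through convex cocompactness
\cite{FM,Ham}. That theory concerns extensions of surface groups, whereas
Min shows that the groups in Theorem~\ref{main} need not be commensurable
with surface-by-free groups. An analogue of Theorem~\ref{main} for free
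groups is due to Ghosh and Mj \cite{GM}.

\section{Preliminaries}

This section fixes notation and states the results that we quote.
Hyperbolic distance is always denoted by $d$.

\bigskip
\noindent\textbf{Graphs of surfaces} (See \cite{SW}.)

Let $G=\pi_1(S\Gamma_{\boldsymbol{\varphi^m}})$, and let $T$ be its
Bass--Serre tree. An oriented edge $e$ of $T$ runs from $o(e)$ to $t(e)$.
For a vertex $v$ of $T$ lying over $w$, there is a copy $\HH_v$ of the
hyperbolic plane which covers $F_w$. The group $G$ permutes these planes
isometrically, and the stabilizer $G_v$ is the deck group of
$\HH_v\to F_w$.

Let $e$ have origin $v$ and lie over $i\in I_w$. Its stabilizer $G_e$ has
finite index in $G_v$, and the projection $\HH_v\to F_w$ factors as
$p_iq_e$, where $q_e:\HH_v\to S_i$ is a covering with deck group $G_e$.
Crossing $e$ defines a homeomorphism $f_e:\HH_{o(e)}\to\HH_{t(e)}$, which
is a lift of $g_i\phi_i^{m_i}$ with respect to $q_e$ and $q_{\bar e}$.
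For $a\in G$,
\[
q_{ae}=q_ea^{-1},\qquad f_{ae}=af_ea^{-1},\qquad f_{\bar e}=f_e^{-1}.
\]
Lifts of homeomorphisms between closed hyperbolic surfaces are
quasi-isometries. So, once the exponents are fixed, the $f_e$ are
quasi-isometries with uniform constants.

\bigskip
\noindent\textbf{The Bestvina--Feighn Combination Theorem}
(See \cite{BF}, and \cite{KS} for another proof.)

Let $X$ be a finite graph of finite connected complexes, equipped with path
metrics. Its universal cover $\widetilde X$ is a union of vertex spaces
$\widetilde X_v$, adjacent ones meeting in edge spaces $\widetilde X_e$.
A \emph{hallway} of length $2k$ is a map
$\Delta:[-k,k]\times[0,1]\to\widetilde X$ such that, for each integer $r$,
the \emph{rung} $\Delta(\{r\}\times[0,1])$ is a geodesic in an edge space
$\widetilde X_{e_r}$, and the strip between consecutive rungs lies in a
vertex space. Write $l_r$ for the length of the $r$th rung. The hallway is
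\emph{essential} if $e_{-k},\dots,e_k$, suitably oriented, form a path
without backtracking. It is \emph{$\rho$-thin} if $\Delta(r,s)$ and
$\Delta(r+1,s)$ are always within distance $\rho$ in the intervening vertex
space.

\begin{theorem}[Combination Theorem]\label{comb}
Suppose that the spaces $\widetilde X_v$ and $\widetilde X_e$ are
hyperbolic, and that the inclusions $\widetilde X_e\to\widetilde X_v$ are
quasi-isometric embeddings. Suppose that hallways flare: there are
$\kappa>1$ and $k\geq1$ such that, for every $\rho$, all essential
$\rho$-thin hallways of length $2k$ with $l_0$ sufficiently large
(depending on $\rho$) satisfy $\max\{l_{-k},l_k\}\geq\kappa l_0$. Then
$\pi_1(X)$ is hyperbolic.
\end{theorem}

\bigskip
\noindent\textbf{Facts about stable laminations} (See \cite{CB}.)

Let $\phi$ be a pseudo-Anosov homeomorphism of a closed hyperbolic surface
$S$, with stretch factor $\lambda>1$ and stable lamination $\Lambda^s$.
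We follow the convention of \cite{Min}, in which $\phi$ stretches arcs
transverse to $\Lambda^s$.

\emph{Fact 1.} The lamination $\Lambda^s$ has no closed leaf, and its
complementary regions are finite-sided ideal polygons.

\emph{Fact 2.} It carries a transverse measure with full support and no
atoms. The map $\phi$ is isotopic to a homeomorphism $\psi$ which preserves
$\Lambda^s$ and multiplies the measure of every transversal by
$\lambda$.\footnote{The orientation preserving case of these facts is
enough. We work in the universal cover, so we may pass to the orientation
cover of $S$; and in Lemma~\ref{stretch} we may replace $\phi$ by $\phi^2$,
absorbing a leftover factor $\phi$ into $g$.}

Let $\Lambda$ be the preimage of $\Lambda^s$ in $\HH^2$. We view the
transverse measure as a locally finite, $\pi_1(S)$-invariant measure on the
space of complete geodesics, whose support is the set of leaves of
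$\Lambda$. Put
\[
\mu(x,y)=\text{the measure of the set of leaves separating $x$ from $y$},
\]
and call $(\Lambda,\mu)$ a \emph{lifted stable lamination}. A point lies on
at most one leaf, and a single leaf has measure zero. Hence $\mu$ is a
pseudometric, and it is additive along geodesics. It is continuous, since
the measure of the leaves meeting a ball tends to zero as the ball shrinks
to its center. If some leaf separates $x$ from $y$ then $\mu(x,y)>0$,
since separating is an open condition. Finally, Fact 2 gives
\begin{equation}\label{scale}
\mu(\widetilde\psi x,\widetilde\psi y)=\lambda\,\mu(x,y)
\end{equation}
for any lift $\widetilde\psi$ of $\psi$.

\section{Main Theorem}

We first prove the two inequalities, and then deduce Theorem~\ref{main}.

\subsection{Distance and transverse measure}

\begin{lemma}\label{sum}
Let $(\Lambda,\mu)$ and $(\Lambda',\mu')$ be lifted stable laminations with
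no common leaf, both invariant under a cocompact group $K$ of isometries of
$\HH^2$. Then there is $N>0$ such that, for all $x,y\in\HH^2$,
\[
d(x,y)\leq N\bigl(\mu(x,y)+\mu'(x,y)+1\bigr).
\]
\end{lemma}

\begin{proof}
A leaf $\ell$ of $\Lambda$ cannot share an endpoint with a leaf $\ell'$ of
$\Lambda'$. If it did, take points $z_n\in\ell$ tending to that endpoint,
so that $d(z_n,\ell')\to0$, and take $a_n\in K$ with $a_nz_n$ bounded.
Along a subsequence, $a_n\ell$ and $a_n\ell'$ would converge to the same
geodesic, a common leaf.

A complete geodesic that crosses no leaf of $\Lambda$ is a leaf or lies in
a complementary ideal polygon. In both cases its endpoints are endpoints of
leaves of $\Lambda$. The same holds for $\Lambda'$. Therefore every
complete geodesic crosses a leaf of $\Lambda$ or a leaf of $\Lambda'$.

Let $\sigma=\mu+\mu'$. For a unit tangent vector $u$, let $\gamma_u$ be the
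geodesic with initial velocity $u$. The sets
\[
U_n=\{u\mid \sigma(\gamma_u(-n),\gamma_u(n))>1/n\},\qquad n=1,2,\dots
\]
are open, increasing and $K$-invariant, and we have just seen that they
cover the unit tangent bundle. Since $K$ is cocompact, some $U_n$ is the
whole bundle. Thus every segment of length $2n$ has $\sigma$-measure
greater than $1/n$. By additivity,
$\sigma(x,y)\geq\frac1n\bigl(\frac{d(x,y)}{2n}-1\bigr)$. Take $N=2n^2$.
\end{proof}

\begin{lemma}\label{stretch}
Let $\phi:S\to S$ be pseudo-Anosov, with stretch factor $\lambda$ and lifted
stable lamination $(\Lambda,\mu)$. Let $g:S\to S'$ be a homeomorphism of
closed hyperbolic surfaces. There are constants $C>0$, independent of $m$,
and $B=B(m)>0$, such that every lift $f$ of $g\phi^m$, $m\geq1$, satisfies
\[
\lambda^m\mu(x,y)\leq C\bigl(d(fx,fy)+B\bigr)
\qquad\text{for all }x,y\in\HH^2.
\]
\end{lemma}

\begin{proof}
By continuity and cocompactness, $\mu$ is bounded on pairs of points at
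distance at most $1$. By additivity, $\mu$ is at most a constant times
$d+1$. Fix lifts $\widetilde g$ and $\widetilde\psi$. As $\widetilde g$ is
a quasi-isometry, there is $C$ with
$\mu(x,y)\leq C(d(\widetilde gx,\widetilde gy)+1)$ for all $x,y$. So by
\eqref{scale},
\[
\lambda^m\mu(x,y)=\mu(\widetilde\psi^mx,\widetilde\psi^my)
\leq C\bigl(d(\widetilde g\widetilde\psi^mx,
\widetilde g\widetilde\psi^my)+1\bigr).
\]
Since $g\phi^m$ is isotopic to $g\psi^m$, it has a lift at some finite
distance $b$ from $\widetilde g\widetilde\psi^m$. For that lift take
$B=2b+1$. Every other lift is this one followed by an isometry.
\end{proof}

\subsection{Proof of the main theorem}

Fix a transverse measure on each $\Lambda_i^s$ as in Fact 2, and let
$\lambda_i$ be the stretch factor of $\phi_i$. For an oriented edge $e$ of
$T$ lying over $i$, let $(\Lambda_e,\mu_e)$ be the lift of $\Lambda_i^s$ to
$\HH_{o(e)}$ by $q_e$.

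\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: if $e\neq e'$ have the same origin $v$, then $\Lambda_e$ and
$\Lambda_{e'}$ have no common leaf.}

Suppose that $\ell$ is a common leaf. It is not the mirror of a reflection
in $G_v$, for then its translates would be locally finite and $q_e(\ell)$
would be a closed leaf. So each nontrivial element of the countable group
$G_v$ fixes at most one point of $\ell$, and we may choose $z\in\ell$ with
trivial stabilizer. (If the vertex surface has no singular points, any $z$
will do.)

Let $e,e'$ lie over $i,j$. The tangent line of $\ell$ at $z$ projects to
elements of $T\Lambda_i^s$ and $T\Lambda_j^s$, and these have the same
image under $Dp_i$ and $Dp_j$. The hypothesis forces $i=j$ and
$q_e(z)=q_{e'}(z)$. Hence $e'=ae$ for some $a\in G_v$, and
$q_e(z)=q_e(a^{-1}z)$. As $z$ has trivial stabilizer, $a\in G_e$. Thus
$e'=e$, a contradiction.

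\medskip
\emph{Step 2: if all $m_i$ are large, there is $H>0$ such that, for all
$e\neq e'$ with the same origin $v$ and all $x,y\in\HH_v$ with
$d(x,y)\geq H$,}
\begin{equation}\label{double}
\max\{d(f_ex,f_ey),\,d(f_{e'}x,f_{e'}y)\}\geq2\,d(x,y).
\end{equation}

By Step 1, Lemma~\ref{sum} applies to $\mu_e$ and $\mu_{e'}$, with
$K=G_e\cap G_{e'}$. Up to isometry there are only finitely many such pairs.
They are determined by the coverings $p_i$ and the measured laminations
$\Lambda_i^s$, so they do not depend on the exponents. Let $N$ work for all
of them, and let $C$ work in Lemma~\ref{stretch} for all the pairs
$(\phi_i,g_i)$. Choose $M$ so that
\[
\lambda_i^M\geq6NC\qquad\text{for all }i.
\]
Now fix any exponents $m_i\geq M$, and let $B$ be the largest of the
corresponding constants in Lemma~\ref{stretch}. Write $D$ for the left side
of \eqref{double}. By Lemma~\ref{stretch}, both $\mu_e(x,y)$ and
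$\mu_{e'}(x,y)$ are at most $(D+B)/(6N)$. By Lemma~\ref{sum},
\[
d(x,y)\leq\tfrac13(D+B)+N.
\]
This gives \eqref{double} with $H=B+3N$.

\medskip
\emph{Step 3: hallways flare.}

Realize the graph of groups by a graph $X$ of finite complexes, and choose
a $G$-equivariant family of continuous maps
$\theta_v:\widetilde X_v\to\HH_v$. (When there are no orbifolds, use the
reglued space itself and the retractions of the mapping cylinders. In
general such maps exist because $G_v$ acts freely on $\widetilde X_v$ and
$\HH_v$ is contractible.) By the \v Svarc--Milnor lemma, the maps
$\theta_v$ and the inclusions $\widetilde X_e\to\widetilde X_v$ are uniform
quasi-isometries. So only the flaring hypothesis of Theorem~\ref{comb}
remains to be checked. On $\widetilde X_e$, the maps $f_e\theta_{o(e)}$ and
$\theta_{t(e)}$ are a uniformly bounded distance apart, by equivariance and
cocompactness.

Consider an essential $\rho$-thin hallway of length $2k$. Let $x_0,y_0$ be
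the images under $\theta_{o(e_0)}$ of the ends of its middle rung. Define
$x_r,y_r\in\HH_{o(e_r)}$ for $-k\leq r\leq k$ by
\[
x_{r+1}=f_{e_r}x_r,\qquad y_{r+1}=f_{e_r}y_r,
\]
and put $D_r=d(x_r,y_r)$. By thinness, the images under $\theta_{o(e_r)}$
of the ends of the rungs satisfy the same recursion up to an error bounded
in terms of $\rho$. As the $f_e$ are uniform quasi-isometries, these images
lie within a distance of $x_r,y_r$ that is bounded in terms of $\rho$ and
$k$. Hence
\begin{equation}\label{compare}
A^{-1}l_r-R\leq D_r\leq Al_r+R,
\end{equation}
where $R=R(\rho,k)$, and $A\geq1$ depends on neither $\rho$ nor $k$. Fix
$k$ with $2^k\geq3A^2$.

Suppose $l_0\geq A(H+R)$, so that $D_0\geq H$. Applied to the distinct
edges $\bar e_{r-1}$ and $e_r$, inequality \eqref{double} says that
$\max\{D_{r-1},D_{r+1}\}\geq2D_r$ whenever $|r|<k$ and $D_r\geq H$.
So $D_1\geq2D_0$ or $D_{-1}\geq2D_0$. In the first case, induction gives
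$D_{r+1}\geq2D_r$ for $1\leq r<k$, because $D_{r-1}<D_r$ at each stage.
The second case is symmetric. Thus $\max\{D_{-k},D_k\}\geq2^kD_0$, and
\eqref{compare} yields
\[
\max\{l_{-k},l_k\}\geq3l_0-(2^k+1)R.
\]
This is at least $2l_0$ once $l_0\geq(2^k+1)R$. So hallways flare, and $G$
is hyperbolic by Theorem~\ref{comb}.
\end{proof}

\subsection{Reformulation of the hypothesis}

The derivative maps were used only in Step 1. Steps 2 and 3 therefore prove
the following statement.

\begin{theorem}
Suppose that $\Lambda_e$ and $\Lambda_{e'}$ have no common leaf whenever
$e\neq e'$ are edges of $T$ with the same origin. Let $N$ and $C$ be the
constants of Step 2, which do not depend on the exponents. Then
$\pi_1(S\Gamma_{\boldsymbol{\varphi^m}})$ is hyperbolic provided that
$\lambda_i^{m_i}\geq6NC$ for all $i$.
\end{theorem}

This also covers the second form of Min's theorem \cite{Min}, whose
disjointness condition asks that these laminations have no common endpoint
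at infinity.

\addcontentsline{toc}{section}{\protect\numberline{}{References}}
\begin{thebibliography}{99}

\bibitem{BF}
M. Bestvina and M. Feighn, \emph{A combination theorem for negatively
curved groups}, J. Differential Geom. \textbf{35} (1992), 85--101;
addendum and correction, \textbf{43} (1996), 783--788.

\bibitem{CT}
J. W. Cannon and W. P. Thurston, \emph{Group invariant Peano curves},
Geom. Topol. \textbf{11} (2007), 1315--1355.

\bibitem{CB}
A. J. Casson and S. A. Bleiler, \emph{Automorphisms of surfaces after
Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge
University Press, 1988.

\bibitem{FM}
B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class
groups}, Geom. Topol. \textbf{6} (2002), 91--152.

\bibitem{GM}
P. Ghosh and M. Mj, \emph{Regluing graphs of free groups},
arXiv:2011.01256.

\bibitem{Ham}
U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups},
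arXiv:math/0505244.

\bibitem{KL}
I. Kapovich and M. Lustig, \emph{Intersection form, laminations and
currents on free groups}, Geom. Funct. Anal. \textbf{19} (2010),
1426--1467; arXiv:0711.4337.

\bibitem{KS}
M. Kapovich and P. Sardar, \emph{Trees of hyperbolic spaces},
arXiv:2202.09526.

\bibitem{Min}
H. Min, \emph{Hyperbolic graphs of surface groups}, Algebr. Geom. Topol.
\textbf{11} (2011), 449--476; arXiv:0801.3696.

\bibitem{Mosher}
L. Mosher, \emph{A hyperbolic-by-hyperbolic hyperbolic group}, Proc. Amer.
Math. Soc. \textbf{125} (1997), 3447--3455.

\bibitem{SW}
P. Scott and C. T. C. Wall, \emph{Topological methods in group theory},
in Homological group theory, London Math. Soc. Lecture Note Ser. 36,
Cambridge University Press, 1979, 137--203.

\end{thebibliography}

\end{document}
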